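\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\renewcommand{\a}{{\mathbb A}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}

\begin{document}

\title{Seifert $G$-bundles for linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Seifert fibrations with a complex Lie group as structure group go back to
\cite{or-wa}. Koll\'ar defined their algebraic counterparts for any algebraic
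group $G$ and classified them for $G=G_m$ \cite[Thm.~7]{kol}. Over a normal
variety, in any characteristic, Seifert $G_m$-bundles correspond to
$\q$-Cartier $\q$-divisors up to linear equivalence, and the multiplicity of a
fiber is the local Cartier index. Here we extend the classification to every
smooth affine group $G$.

\begin{defn}\label{seif.defn}
Let $k$ be any field, $G$ a smooth affine algebraic group of dimension $r$ and
$X$ a normal variety over $k$. A {\it Seifert $G$-bundle} is an affine morphism
of finite type $f:Y\to X$, with a $G$-action on $Y$ over $X$, such that
\begin{enumerate}
\item $Y$ is normal, each of its irreducible components dominates $X$, and the
generic fiber is smooth;
\item every geometric fiber is, as a set, one $G$-orbit with finite stabilizer.
\end{enumerate}
The {\it multiplicity} $m(x)$ is the length of the stabilizer group scheme of a
geometric point over $x\in X$.
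\end{defn}

This includes the bundles of \cite[Defn.~1]{kol}. The group may be disconnected
or non-reductive, and the action need not be proper or generically free.

Several cases have been studied before. Torus actions are described by
divisors, see \cite{dem, al-ha} and, over arbitrary fields, \cite{mar}. Over
$\mathbb C$, for smooth $X$ and normal crossing branch locus, ramified
$G$-bundles correspond to parabolic bundles \cite{bbn}; for curves see also
\cite{ba-se}. Wildly ramified vector bundles on curves are described in
\cite{ku-pa, ku-ma} through a semilinear action of the inertia group. Complex
affine surfaces with a $G_a$-action are classified in \cite{fie}. I know of no
earlier classification for general $G$ that allows a singular base, wild
ramification or non-proper actions.

The classification is Theorem \ref{main.thm} in section 1. A Seifert $G$-bundle
is determined by its generic fiber and one {\it weight} for each prime divisor,
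and we say exactly which systems of weights occur. Section 2 treats reductive
groups. There the $\q$-Cartier condition becomes the invertibility of a
resultant, and the Cartier index becomes the reciprocal of a density
(\ref{red.thm}). Section 3 gives a normal form for the weights of a generically
free proper action, valid also in the wild case (\ref{normal.thm}). For
non-proper actions the criterion in (\ref{main.thm}) contains an extra convexity
condition. Section 4 shows that this is automatic for connected unipotent groups
over curves, but cannot be dropped in general.

Two of the methods are classical. Invariant valuations are described by
formal curves in \cite{lu-vu}, and finite stabilizers are removed by finite
covers in \cite{ses72}.

\section{Classification of Seifert $G$-bundles}

\begin{notation}\label{notation}
Set $K=k(X)$, fix an algebraic closure $\bar K$ and set $\Pi=\aut(\bar K/K)$.
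Let $X^+$ be the normalization of $X$ in $\bar K$. A point $\xi\in X^+$ has a
local ring $(\o_\xi,\m_\xi)$, an algebraically closed residue field
$\kappa(\xi)$ and an inertia group $\Pi_\xi\subset \Pi$. The latter consists of
the elements that fix $\xi$ and act trivially on $\kappa(\xi)$.

The letter $w$ always denotes a point of $X^+$ over the generic point of a prime
divisor $D\subset X$. Then $\o_w$ is a valuation ring. Its valuation, normalized
to extend $\operatorname{ord}_D$, is also called $w$. We write $w\succ\xi$ if
$\o_w\supset\o_\xi$. Let $x\in X$ be the image of $\xi$. The following facts
are standard.
\begin{enumerate}
\item $\Pi$ is transitive on the points over $x$. Every prime divisor through
$x$ lies under some $w\succ\xi$. We have $\o_\xi=\bigcap_{w\succ\xi}\o_w$, and
$\Pi_w\subset\Pi_\xi$ for $w\succ \xi$.
\item $\o_\xi$ is the integral closure in $\bar K$ of the strict henselization
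$R$ of $\o_{X,x}$, and $\Pi_\xi=\aut(\bar K/\operatorname{Frac}R)$. The ring $R$
is excellent.
\item A function $\psi\in\bar K[G]$ maps $G(\o_w)$ into $\o_w$ (resp.\ $\m_w$)
iff it lies in $\o_w\otimes_kk[G]$ (resp.\ $\m_w\otimes_kk[G]$).
\end{enumerate}
For (3), note that $\bar k\subset\o_w$. Since $G$ is smooth, the coefficients of
$\psi$ in a basis of $k[G]$ are $\bar k$-linear combinations of its values on
$G(\bar k)$.
\end{notation}

\begin{defn}\label{weight.defn}
Let $E$ be a smooth affine $K$-scheme which is a homogeneous space of $G_K$ with
finite geometric stabilizers. For $K'/K$ finite and $e\in E(K')$, the orbit map
$G_{K'}\to E$, $g\mapsto ge$ is finite, flat and surjective.

A {\it system of weights} $\theta$ on $E$ is a family of subsets
$\theta_w\subset E(\bar K)$ such that
\begin{enumerate}
\item $\sigma(\theta_w)=\theta_{\sigma w}$ for every $\sigma\in\Pi$;
\item each $\theta_w$ is a single orbit of the group $G(\o_w)\rtimes\Pi_w$;
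\item for one (hence every) $e_0\in E(\bar K)$, we have $\theta_w=G(\o_w)e_0$
over all but finitely many prime divisors of $X$.
\end{enumerate}
The sets $\theta_w$ with $w$ over $D$ form the {\it weight at $D$}. Any one of
them determines the others, and the weights at different divisors can be chosen
independently, subject to (3). The weight is {\it proper} if
$$
\{g\in G(\bar K): ge\in\theta_w\}=G(\o_w)\quad\mbox{for }e\in\theta_w.
$$
If $E$ is a torsor, this says that $\theta_w$ is a single $G(\o_w)$-orbit.

For nonempty open $U\subset X$ put
$$
S(E,\theta)(U):=\{\phi\in K[E]:\ \phi(\theta_w)\subset\o_w
\mbox{ for every $w$ over $U$}\},
$$
and set $Y(E,\theta):=\spec_XS(E,\theta)$.

Each $\theta_w$ is a finite union of $G(\o_w)$-orbits. So a given $\phi$ is
bounded on every $\theta_w$, and it satisfies the above condition over almost all
divisors. Hence $S=S(E,\theta)$ is quasicoherent with generic stalk $K[E]$, and
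it is integrally closed in $K[E]$. Applying (\ref{notation}.3) to
$g\mapsto\phi(ge)$, $e\in\theta_w$, shows that $S$ is $G$-stable. Finally
$S^G=\o_X$, since $K[E]^G=K$ and $X$ is normal.
\end{defn}

\begin{defn}\label{convex.defn}
For $\xi\in X^+$ set $\theta_\xi:=\bigcap_{w\succ\xi}\theta_w$. (This is
$E(\bar K)$ for the generic point.) It is $\Pi_\xi$-stable. For $e\in E(\bar K)$
define the finite set
$$
\Lambda(e,\xi):=\{g\in G(\bar K):\ ge\in\Pi_\xi\, e\}.
$$
If $e\in\theta_\xi$ and $w\succ\xi$, then (\ref{weight.defn}.2) and the
inclusions $\Pi_we\subset\Pi_\xi e\subset\theta_w$ give
$$
\{g\in G(\bar K): ge\in\theta_w\}=G(\o_w)\,\Lambda(e,\xi).
\eqno{(\ref{convex.defn}.1)}
$$
A nonempty finite set $\Lambda\subset G(\bar K)$ is {\it convex at $\xi$} if there
are $h_\lambda\in\bar K[G]$, $\lambda\in\Lambda$, with $\sum h_\lambda=1$, such
that for every $w\succ\xi$
$$
h_\lambda\bigl(G(\o_w)\Lambda\bigr)\subset\o_w\quad\mbox{and}\quad
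h_\lambda\bigl(G(\o_w)\Lambda\setminus G(\o_w)\lambda\bigr)\subset\m_w.
\eqno{(\ref{convex.defn}.2)}
$$
A subset of $G(\o_\xi)$ is always convex: take one $h_\lambda$ equal to $1$ and
the others $0$.
\end{defn}

\begin{thm}\label{main.thm}
Let $X$ be a normal variety and $G$ a smooth affine group over any field.
\begin{enumerate}
\item Every Seifert $G$-bundle $Y\to X$ is isomorphic to $Y(E,\theta)$ for a
pair $(E,\theta)$ which is unique up to isomorphism. Here $E$ is the generic
fiber and $\theta_w=Y(\o_w)$.
\item $Y(E,\theta)\to X$ is a Seifert $G$-bundle iff for every $\xi\in X^+$
there is an $e\in\theta_\xi$ such that $\Lambda(e,\xi)$ is convex at $\xi$. In
this case $\theta_\xi=Y(\o_\xi)$, and every $e\in\theta_\xi$ has this property.
\item For such $e$, the stabilizer in $G(\kappa(\xi))$ of the reduction
$\bar e\in Y(\kappa(\xi))$ is the image of $\Lambda(e,\xi)\cap G(\o_\xi)$.
\item $Y(E,\theta)\to X$ is a Seifert $G$-bundle with proper $G$-action iff all
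weights are proper and $\theta_\xi\neq\emptyset$ for every $\xi$.
\end{enumerate}
\end{thm}

\begin{rem}\label{Gm.rem}
(1) Let $G=G_m$ and let $E$ be a torsor, so $K[E]=K[z,z^{-1}]$. A weight at $D$
is a set $\{e: w(z(e))=c_D\}$ with $c_D\in\q$, and it is proper. Thus $\theta$ is
a $\q$-divisor $\Delta=\sum c_DD$, and
$$
S(E,\theta)=\textstyle\sum_{j\in\z}\o_X(\rdown{j\Delta})z^j.
$$
Rescaling $z$ changes $\Delta$ by a principal divisor. The pair
$(L,\sum s_iD_i)$ of \cite{kol} consists of $\o_X(\rdown\Delta)$ and the
fractional part of $\Delta$. The condition $\theta_\xi\neq\emptyset$ says that
$\Delta$ is $\q$-Cartier at $x$.

(2) For $G=GL_n$ and $E$ a torsor, a proper weight is a lattice in $\bar K^n$ that
is stable under the decomposition group of $w$. The condition
$\theta_\xi\ne\emptyset$ says that the lattices at all $w\succ\xi$ have a common
basis.

(3) Local rings of $X^+$ and their inertia groups are unchanged by passing to an
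\'etale chart of $X$. By the uniqueness in (\ref{main.thm}.1), the bundles
constructed over \'etale charts glue. So the classification also applies to
normal separated algebraic spaces of finite type.
\end{rem}

The proof uses a lifting lemma and two local statements, one for each
direction. Points of $Y$ with values in $\o_\xi$ or $\kappa(\xi)$ are always
taken over $X$.

\begin{lem}\label{lift.lem}
Let $Y\to X$ be affine and of finite type, with $Y$ normal. Assume that every
component of $Y$ dominates $X$, that the generic fiber has pure dimension $r$,
and that the fiber over $x$ has dimension $\le r$. Then
$Y(\o_\xi)\to Y(\kappa(\xi))$ is surjective for $\xi$ over $x$.
\end{lem}

Proof. Let $R$ be as in (\ref{notation}.2). A point of $Y(\kappa(\xi))$ gives a
closed point of the closed fiber of $Y_R$. Its local ring $A$ is a domain
containing $R$, and $\dim A=\dim R+r$ by the dimension formula. Choose
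$a_1,\dots,a_r$ in the maximal ideal of $A$ such that $A/(\m_R,a_1,\dots,a_r)$ is
Artinian. Since $R$ is henselian, $A/(a_1,\dots,a_r)$ is finite over $R$. Its
dimension is at least $\dim R$, so it has a quotient which is a finite extension
domain of $R$. Embed this in $\o_\xi$ over $R$. The resulting point has the
required reduction because the residue field of $R$ is separably closed.\qed

\begin{prop}\label{local.prop}
Let $Y\to X$ be a Seifert $G$-bundle, $e\in Y(\o_\xi)$ and
$\Lambda=\Lambda(e,\xi)$. Let $R$ be as in (\ref{notation}.2). Choose a finite
extension $F'\subset\bar K$ of $F=\operatorname{Frac}R$ over which $e$ and all
elements of $\Lambda$ are defined, and let $R'$ be the integral closure of $R$
in $F'$. Let $\tilde Y\to Y_R$ be the normalization of $Y_R$ in $G_{F'}$, via
$g\mapsto ge$.
\begin{enumerate}
\item Each $\lambda\in\Lambda$ extends to a section $\spec R'\to\tilde Y$. Its
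orbit map $G_{R'}\to\tilde Y$ is an open immersion, and the images $P_\lambda$
cover $\tilde Y$.
\item If $\o_{\xi'}\supset\o_\xi$, then
$\{g\in G(\bar K): ge\in Y(\o_{\xi'})\}=G(\o_{\xi'})\Lambda$.
\item $\Lambda$ is convex at $\xi$.
\item The stabilizer of $\bar e$ in $G(\kappa(\xi))$ is the image of
$\Lambda\cap G(\o_\xi)$.
\end{enumerate}
\end{prop}

Proof. $\tilde Y$ is finite over $Y_R$, hence affine, and its generic fiber over
$R'$ is $G_{F'}$. Normalization commutes with smooth base change, so $G$ acts on
$\tilde Y$. The stabilizers are finite.

Let $Z\subset Y_R$ be the image of $e:\spec R'\to Y_R$. It is closed,
irreducible, and finite and surjective over $\spec R$. Let
$\tilde Z\subset\tilde Y$ be its preimage. The points of $\tilde Y$ over the
generic point of $Z$ are exactly the elements of $\Lambda$. Since $Y_R$ is
normal, going-down shows that $\tilde Z$ is the union of their closures. Each
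closure is finite and birational over $\spec R'$, so it is a section.

The orbit map of such a section is quasi-finite and is an isomorphism on generic
fibers. By Zariski's main theorem it is an open immersion. Every geometric point
of $Y_R$ is a translate of a point of $Z$. Hence every geometric point of
$\tilde Y$ is a translate of a point of $\tilde Z$, which proves (1).

The ring $\o_{\xi'}$ is integrally closed in $\bar K$. So $ge\in Y(\o_{\xi'})$
iff $g$ is an $\o_{\xi'}$-point of $\tilde Y$ over $R'$. As $\o_{\xi'}$ is local,
such a point factors through some $P_\lambda$, and this means that
$g\in G(\o_{\xi'})\lambda$. This gives (2).

Since $\tilde Y$ is affine, there are regular functions $h_\lambda$ on it which
vanish on $\tilde Y\setminus P_\lambda$ and have sum $1$. They satisfy
(\ref{convex.defn}.2), proving (3).

Finally, identify $P_1$ with $G_{R'}$. A point $g\in G(\kappa(\xi))$ fixes
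$\bar e$ iff it lies on $\tilde Z$, that is, on one of the sections $\lambda$.
The closed point of $\lambda$ lies in $P_1$ iff $\lambda\in G(R')$.\qed

\begin{prop}\label{converse.prop}
Let $\xi$ lie over $x$, and let $e\in\theta_\xi$ be such that
$\Lambda=\Lambda(e,\xi)$ is convex at $\xi$. Then $Y=Y(E,\theta)$ is normal and
of finite type over a neighborhood of $x$, and its geometric fiber over $x$ is
one orbit with finite stabilizer.
\end{prop}

Proof. We may assume that $X$ is affine, and we write $S$ for $\o(Y)$. Choose a
finite normal extension $K'/K$ over which $e$, the functions $h_\lambda$, and
all elements of the finite set $\{g: ge\in\Pi e\}$ are defined. Let $X'$ be the
normalization of $X$ in $K'$ and $x'\in X'$ the image of $\xi$. View $K[E]$ as a
subring of $K'[G]$ through $g\mapsto ge$, and set
$$
B:=\{\psi\in K'[G]:\ \psi(g)\in\o_w\mbox{ whenever }ge\in\theta_w\}.
$$
As in (\ref{weight.defn}), this is a $G$-stable $\o(X')$-algebra whose formation
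commutes with localization on $X'$. Clearly $S=B\cap K[E]$.

{\it Step 1: $B$ is integral over $S$.} For $\psi\in B$ and $\sigma\in\Pi$ we have
$$
g\,\sigma(e)\in\theta_w\quad\Longrightarrow\quad
(\sigma\psi)(g)=\sigma\bigl(\psi(\sigma^{-1}g)\bigr)\in\o_w,
\eqno{(\ref{converse.prop}.1)}
$$
because $(\sigma^{-1}g)e\in\theta_{\sigma^{-1}w}$. Consider the characteristic
polynomial of $\psi$ for the finite flat extension $K[E]\subset K'[G]$. At a point
$y\in\theta_w$ its roots are the values $(\sigma\psi)(g)$ with $g\sigma(e)=y$.
These lie in $\o_w$, so the coefficients of the polynomial lie in $S$.

{\it Step 2: the structure of $B$ near $x'$.} The validity of
(\ref{convex.defn}.1) and (\ref{convex.defn}.2) at $w$ depends only on the prime
divisor of $X'$ under $w$. Both hold for the divisors through $x'$, and they hold
for all but finitely many divisors. So they hold for every $w$ over some affine
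neighborhood $U'$ of $x'$. Let $B'$ be the localization of $B$ to $U'$. By
(\ref{notation}.3),
$$
B'=\bigcap_{\lambda\in\Lambda}B_\lambda,\quad\mbox{where}\quad
B_\lambda:=\{\psi:\ (g\mapsto\psi(g\lambda))\in\o(U')\otimes_kk[G]\},
$$
and $h_\lambda\in B'$. We claim that
$$
B'[h_\lambda^{-1}]=B_\lambda[h_\lambda^{-1}].
\eqno{(\ref{converse.prop}.2)}
$$
Take $\psi\in B_\lambda$ and $\mu\in\Lambda$. The function
$g\mapsto\psi(g\mu)$ can have a pole only along those divisors of $U'$ where
$G(\o_w)\mu\ne G(\o_w)\lambda$. There are finitely many of these, and
$g\mapsto h_\lambda(g\mu)$ vanishes along each of them by (\ref{convex.defn}.2)
and (\ref{notation}.3). Thus $h_\lambda^N\psi\in B_\mu$ for $N\gg0$, proving the
claim.

Since $\sum h_\lambda=1$, the scheme $\spec B'$ is covered by open subsets of the
trivial torsors $\spec B_\lambda$. Hence it is of finite type, its fibers over
$U'$ have dimension $r$, and so do all its orbits.

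{\it Step 3: finite generation.} For $\sigma\in\Pi$ write $\sigma(e)=g_\sigma e$
with $g_\sigma\in G(K')$. By (\ref{converse.prop}.1), sending $\psi$ to
$g\mapsto(\sigma\psi)(gg_\sigma^{-1})$ defines a $\sigma$-semilinear,
$G$-equivariant automorphism of $B$. So the last conclusions of Step 2 hold near
every point of $X'$ over $x$. After shrinking $X$, the algebra $B$ is finitely
generated over $\o(X)$. By Step 1 and the Artin--Tate lemma, so is $S$. It is
normal since it is integrally closed in its localization $K[E]$. The map
$\spec B\to Y$ is finite and surjective. Therefore the fiber of $Y$ over $x$ has
dimension $r$ and its points have finite stabilizers.

{\it Step 4: the fiber is one orbit.} Note that $e\in Y(\o_\xi)$ by
(\ref{notation}.1). By (\ref{lift.lem}), any $\bar y\in Y(\kappa(\xi))$ lifts to
a point $ge\in Y(\o_\xi)$, where $g\in G(\bar K)$. By Step 1, evaluation at $g$
maps $B$, and hence $B'$, to $\o_\xi$. Some $h_\lambda(g)$ is a unit, so
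$g\in G(\o_\xi)\lambda$ by (\ref{converse.prop}.2). Now $\lambda e\in\Pi_\xi e$
has the same reduction as $e$. Thus $\bar y$ lies in the orbit of $\bar e$.\qed

\begin{say}[Proof of (\ref{main.thm})]
Let $Y$ be a Seifert $G$-bundle with generic fiber $E$, and set
$\theta_w:=Y(\o_w)$. This is nonempty by (\ref{lift.lem}), and
(\ref{weight.defn}.1) is clear. Applying (\ref{local.prop}.2) with $\xi=\xi'=w$
gives (\ref{weight.defn}.2). Fix $e_0\in E(\bar K)$. Over almost all divisors,
$e_0\in Y(\o_w)$ and the finite set $\{g:ge_0\in\Pi e_0\}$ lies in $G(\o_w)$. So
(\ref{local.prop}.2) also gives (\ref{weight.defn}.3).

Clearly $f_*\o_Y\subset S(E,\theta)$. Suppose that $\phi\in K[E]$ has a pole along
a prime divisor $Z\subset Y$. All fibers of $f$ have dimension $r$, so $Z$
dominates a prime divisor $D\subset X$. Pick $w$ over $D$ and a point of
$Z(\kappa(w))$ at which $1/\phi$ is regular and vanishes. Lift it to
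$y\in Y(\o_w)$ by (\ref{lift.lem}). Then $\phi(y)\notin\o_w$. Since $Y$ is normal,
this shows that $f_*\o_Y=S(E,\theta)$.

Next let $(E,\theta)$ be any pair for which $Y=Y(E,\theta)$ is a Seifert bundle.
Its generic fiber is $E$, and $\theta_w\subset Y(\o_w)$. Both sets are orbits of
$G(\o_w)\rtimes\Pi_w$, so they are equal. This completes (1).

As $f$ is affine, $Y(\o_\xi)=\bigcap_{w\succ\xi}Y(\o_w)=\theta_\xi$. Hence the
necessity in (2), its last sentence, and (3) follow from (\ref{lift.lem}) and
(\ref{local.prop}). The sufficiency in (2) is (\ref{converse.prop}).

If the action is proper, then so are the weights, by the valuative criterion.
Conversely, assume that the weights are proper and $e\in\theta_\xi$. Then
$\Lambda(e,\xi)\subset\bigcap_{w\succ\xi}G(\o_w)=G(\o_\xi)$ by
(\ref{convex.defn}.1), so this set is convex. If such an $e$ exists for every
$\xi$, then $Y$ is a Seifert bundle, and $\tilde Y=G_{R'}$ in (\ref{local.prop}).
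The composite
$$
\tilde Y\times_{R'}\tilde Y\cong G\times\tilde Y\to G\times Y_R\to
Y_R\times_RY_R
$$
is finite and the first arrow is surjective. So the second arrow is proper. As
this holds at every point of $X$, the action is proper.\qed
\end{say}

\section{Reductive groups}

In this section $G$ is {\it reductive}, meaning that the identity component of
$G_{\bar k}$ is reductive. We give two criteria that involve only sheaves on $X$.
Neither assumes that $S=S(E,\theta)$ is finitely generated.

\begin{say}\label{git.say}
We use the following consequences of geometric reductivity; see
\cite[Appendix to Ch.~1]{mfk} and \cite{ses77, alp}. Let $G$ act on a $k$-algebra
$A$ which is finitely generated over a noetherian subalgebra of $A^G$. Then $A^G$
is finitely generated over this subalgebra. The map $\spec A\to\spec A^G$ is
surjective and sends closed $G$-stable sets to closed sets. Each of its geometric
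fibers contains exactly one closed orbit. In particular, if all stabilizers are
finite, then each geometric fiber is one orbit.
\end{say}

\begin{defn}\label{density.defn}
For a finite dimensional $G$-module $W$, let $k[W]_d$ be the module of forms of
degree $d$ on $W$, and set
$$
{\mathcal F}(W):=(S\otimes_kW)^G.
$$
Its sections are the equivariant maps $s:E\to W_K$ such that
$s(\theta_w)\subset W\otimes\o_w$.

Take $s_1,\dots,s_a\in{\mathcal F}(W)_x$ and $q\in{\mathcal F}(k[W]_N)_x$. Then
$q(\sum t_is_i)$ is a form in the variables $t_i$ with coefficients in
$S_x^G=\o_{X,x}$. Call the $s_i$ {\it independent at $x$} if the reductions of
these forms, for all $q$ and all $N>0$, have no common zero $t\neq0$ over
$\overline{k(x)}$. Let $a(W,x)$ be the largest number of independent sections.

Fix a faithful $G$-module $V$ of dimension $n>0$. Assume that some point of $V(k)$
has trivial stabilizer scheme; this can be achieved by passing to a direct sum of
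copies of $V$. Set
$$
\delta(x):=\lim_{N\to\infty}
\frac{\sum_{d\le N}a(k[V]_d,x)}{\sum_{d\le N}\dim k[V]_d}.
$$
The shape of this limit is borrowed from the symmetric signature of
\cite{br-ca}, which counts free summands of reflexive symmetric powers.
\end{defn}

\begin{thm}\label{red.thm}
Let $G$ be reductive, $(E,\theta)$ as in (\ref{weight.defn}) and $x\in X$. The
limit $\delta(x)$ exists, and the following are equivalent.
\begin{enumerate}
\item $Y(E,\theta)$ is a Seifert $G$-bundle over a neighborhood of $x$.
\item The weights at the divisors through $x$ are proper, and
$\theta_\xi\neq\emptyset$ for some $\xi$ over $x$.
\item For some $d>0$ there are $p_1,\dots,p_n\in{\mathcal F}(k[V]_d)_x$ whose
resultant $\res(p_1,\dots,p_n)$ is invertible in $S_x$.
\item $\delta(x)>0$.
\end{enumerate}
If these hold, then $m(x)=1/\delta(x)$.
\end{thm}

\begin{rem}
For $G_m$ take $n=1$. In the notation of (\ref{Gm.rem}), condition (3) says that
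$d\Delta$ is Cartier at $x$. Also $a(k[V]_d,x)$ is $1$ if $d\Delta$ is Cartier at
$x$ and $0$ otherwise. Thus $1/\delta(x)$ is the Cartier index, and we recover
parts (2) and (3) of \cite[Thm.~7]{kol}. The properness in (2) is a form of
\cite[Prop.~0.8]{mfk}.
\end{rem}

\begin{lem}\label{stable.lem}
If every geometric point of $Y=Y(E,\theta)$ over $x$ has finite stabilizer, then
$Y$ is a Seifert $G$-bundle over a neighborhood of $x$.
\end{lem}

Proof. Let $X$ be affine. Write $S$ as a directed union of finitely generated,
normal, $G$-stable $\o(X)$-subalgebras $S_i$ with $S_i\otimes K=K[E]$. This is
possible since the action is locally finite and $S$ is integrally closed in
$K[E]$. Note that $S_i^G=\o(X)$.

Let $C_i\subset Y_i:=\spec S_i$ be the closed set of points with infinite
stabilizer. The transition maps send $C_j$ into $C_i$. If every $C_i$ met the
fiber over $x$, quasi-compactness would give a geometric point $y$ of $Y$ over $x$
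mapping to every $C_i$. The stabilizers of its images form a decreasing family of
closed subgroup schemes, so the stabilizer of $y$ equals one of them. This
contradicts the assumption.

So some $C_i$ misses the fiber over $x$. By (\ref{git.say}) we can shrink $X$ so
that $C_i=\emptyset$, and then $Y_i\to X$ is a Seifert bundle. Its weights contain
the sets $\theta_w$, hence they equal them by (\ref{weight.defn}.2). Thus $Y_i=Y$
by (\ref{main.thm}.1).\qed

\begin{say}[Proof of (\ref{red.thm})]\label{red.pf}
We may take $X$ affine. Set $Y=Y(E,\theta)$.

(1)$\Rightarrow$(2). Choose $e\in\theta_\xi$ and use the notation of
(\ref{local.prop}). An invariant function on $\tilde Y$ lies in $F'$ and is regular
on $P_1$, so $\o(\tilde Y)^G=R'$. By (\ref{git.say}) the geometric closed fiber of
$\tilde Y$ is one orbit. Hence every section $\lambda$ lies in $P_1$, that is,
$\Lambda\subset G(\o_\xi)$. Now apply (\ref{convex.defn}.1).

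(2)$\Rightarrow$(1). For $e\in\theta_\xi$ we have
$\Lambda(e,\xi)\subset G(\o_\xi)$, so (\ref{converse.prop}) and (\ref{stable.lem})
apply.

(3)$\Rightarrow$(1). At a geometric point $y$ over $x$, the forms $p_i(y)$ define
a finite morphism $V\to\a^n$. An element that fixes $y$ preserves each fiber of
this morphism. So it has only finitely many possible values on each basis vector
of $V$. Hence the stabilizer of $y$ is finite and (\ref{stable.lem}) applies.

For the other implications, let $y\in Y(\Omega)$ be a geometric point over $x$.
The reduction of $q(\sum t_is_i)$ equals $q(y)\bigl(\sum t_is_i(y)\bigr)$.
Therefore
$$
s_1,\dots,s_a\mbox{ independent at }x\quad\Longrightarrow\quad
s_1(y),\dots,s_a(y)\mbox{ linearly independent.}
\eqno{(\ref{red.pf}.1)}
$$

{\it If (1) fails, then $\delta(x)=0$.} By (\ref{stable.lem}) we can choose $y$
with infinite stabilizer. Let $H\neq1$ be its reduced identity component. By
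(\ref{red.pf}.1), $a(k[V]_d,x)\le\dim\Omega[V]_d^H$. Choose an affine hyperplane
$V_1\subset V_\Omega$ that is not $H$-stable. Then $HV_1$ is dense, so restriction
to $V_1$ is injective on $\Omega[V]^H$. Thus the numerator of $\delta(x)$ is
$O(N^{n-1})$, while the denominator grows like $N^n/n!$.

From now on assume that $Y\to X$ is a Seifert bundle. For any $W$, the stabilizers
on $Y\times W$ are finite. By (\ref{git.say}), invariant functions separate
$(y,v)$ from $(y,0)$ whenever $v\neq0$. Hence
$$
\mbox{the forms $q(y)$, $q\in{\mathcal F}(k[W]_N)(X)$, $N>0$, have no common zero
$v\ne0$.}
\eqno{(\ref{red.pf}.2)}
$$
In particular the converse of (\ref{red.pf}.1) holds. So $a(W,x)$ is the dimension
of the $\Omega$-span of the values $s(y)$, $s\in{\mathcal F}(W)(X)$.

(1)$\Rightarrow$(3). Set $A:=\o(Y\times V)^G=\sum_d{\mathcal F}(k[V]_d)(X)$. By
(\ref{red.pf}.2) and homogeneous prime avoidance, we can successively choose
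homogeneous $p_1,\dots,p_n\in A$ of positive degree such that
$p_1(y),\dots,p_i(y)$ cut out a cone of dimension $n-i$. Pass to powers to make the
degrees equal. The zero set of the resultant is closed and $G$-stable in $Y$, and
it does not contain $y$. So its image in $X$ is closed and does not contain $x$.

{\it If (1) holds, then $\delta(x)=1/m(x)$.} Let $\bar A\subset\Omega[V]$ be the
$\Omega$-span of the restrictions of the elements of $A$ to $\{y\}\times V$. It is
a finitely generated graded algebra with $\dim\bar A_d=a(k[V]_d,x)$. By
(\ref{red.pf}.2), $\Omega[V]$ is finite over $\bar A$. Let $m$ be its generic rank.
Then $\Omega[V]$ contains a graded free $\bar A$-module of rank $m$, with quotient
of dimension $<n$. Comparing Hilbert functions gives $\delta(x)=1/m$.

It remains to compute $m$. By (\ref{git.say}), $Y\times V\to\spec A$ is a geometric
quotient. The action is proper by (1)$\Rightarrow$(2) and (\ref{main.thm}.4). So
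the points with trivial stabilizer scheme form an open set $U$ on which the action
is free, and $U$ is the preimage of an open set $Q\subset\spec A$. A geometric
quotient by a free action is a torsor \cite[Prop.~0.9]{mfk}, so $U\to Q$ is a
$G$-torsor.

By the choice of $V$, the set $V^0:=U_\Omega\cap(\{y\}\times V)$ is nonempty. If
$I$ is the stabilizer scheme of $y$, then
$$
V^0\times_{\spec\bar A}V^0=V^0\times_{Q_\Omega}V^0\cong I\times V^0.
$$
Thus $m$ is the length of $I$, which is $m(x)$.\qed
\end{say}

\section{Local classification of the weights}

In this section $G$ is arbitrary and $E$ is a torsor. In the tame case a proper
weight comes from a representation of a cyclic group. In the wild case one has a
cocycle of the inertia group with values in $G(\o_w)$, as in \cite{ku-ma}, and
there are more Galois fixed points than the tame theory predicts, cf.\ \cite{rtw}.
We show that the cocycle can always be made constant, provided that inseparable
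points are allowed.

\begin{notation}
Let $w$ lie over $D$. Lift a transcendence basis of $k(D)/k$ to elements
$t_i\in\o_{X,D}$, and let $\kappa\subset\bar K$ be the algebraic closure of the
field they generate over $k$. Then $\kappa\subset\o_w$ maps isomorphically to
$\kappa(w)$, and $\Pi_w$ fixes $\kappa$ pointwise. Let $F_0$ be the fraction field
of the strict henselization of $\o_{X,D}$.
\end{notation}

\begin{thm}\label{normal.thm}
Let $E$ be a torsor. The $\Pi_w$-stable $G(\o_w)$-orbits in $E(\bar K)$ are exactly
the sets $G(\o_w)e$ where
$$
\sigma(e)=\rho(\sigma)^{-1}e\quad\mbox{for all }\sigma\in\Pi_w
$$
for some homomorphism $\rho:\Pi_w\to G(\kappa)$ with finite image. The orbit
determines $\rho$ up to conjugacy. If the orbit is the weight of a Seifert bundle,
then the image of $\rho$ is the stabilizer of $\bar e$ in $G(\kappa)$.
\end{thm}

Thus $e$ is a point, over the perfect closure of $F_0$, of the twist of $E$ by
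$\rho$. Such an orbit defines a proper weight at $D$ iff it is also stable under
the decomposition group of $w$. This is no condition if $X$ is a curve over an
algebraically closed field.

\medskip

Proof. The sets in the statement are clearly $\Pi_w$-stable. Conversely, take any
point $e$ of a stable orbit and write $\sigma(e)=c(\sigma)^{-1}e$. Then
$c(\sigma)\in G(\o_w)$ and $c(\sigma\tau)=c(\sigma)\sigma(c(\tau))$. The reduction of
$c$ is a homomorphism $\rho:\Pi_w\to G(\kappa)\subset G(\o_w)$. Replacing $e$ by $ge$
replaces $c(\sigma)$ by $gc(\sigma)\sigma(g)^{-1}$, which conjugates $\rho$. With
(\ref{main.thm}.3) this gives the last two claims. It remains to find
$g\in G(\o_w)$ such that
$$
g\,c(\sigma)\,\sigma(g)^{-1}=\rho(\sigma)\quad\mbox{for all }\sigma.
\eqno{(\ref{normal.thm}.1)}
$$
We average against an element whose trace has small valuation, a device due to
Tate \cite{tate}.

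Let $e$ be defined over a finite normal extension $L/F_0$. Then $c$ and $\rho$
factor through $\Gamma=\aut(L/F_0)$. Put $b(\sigma):=c(\sigma)\rho(\sigma)^{-1}$.
Choose $\epsilon>0$ such that every $b(\sigma)$ is congruent to $1$ modulo elements
of valuation $\ge\epsilon$.

We may enlarge $L$ by a finite purely inseparable extension, keeping it normal,
without changing $\Gamma$. So we may assume that $\rho(\Gamma)\subset G(L)$. We may
also assume that there is an $a\in\o_L:=\o_w\cap L$ such that
$$
T:=\textstyle\sum_{\sigma\in\Gamma}\sigma(a)\quad\mbox{has valuation}\quad
\eta:=w(T)<\epsilon/2.
$$
In characteristic $0$ take $a=1$. In characteristic $p$, take any $a\in\o_L$ with
$T\neq0$ and replace it by $a^{1/p^j}$ for $j\gg0$.

Let $\hat\o$ be the completion of the discrete valuation ring $\o_L$. For $s>0$ let
${\mathfrak a}_s\subset\hat\o$ be the ideal $\{w\ge s\}$, and let $N_s$ be the kernel
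of $G(\hat\o)\to G(\hat\o/{\mathfrak a}_s)$. Since $G$ is smooth,
$N_s/N_{2s}\cong\operatorname{Lie}(G)\otimes{\mathfrak a}_s/{\mathfrak a}_{2s}$. The
formula $\sigma*g:=\rho(\sigma)\sigma(g)\rho(\sigma)^{-1}$ defines an action of
$\Gamma$ which is semilinear on these quotients, and $b$ is a cocycle for it.

Suppose that $b$ takes values in $N_s$ with $s>2\eta$, and let $\beta$ be its image
in $N_s/N_{2s}$. Set
$$
\gamma:=-T^{-1}\textstyle\sum_{\tau\in\Gamma}\tau(a)\beta(\tau)\ \in\
\operatorname{Lie}(G)\otimes{\mathfrak a}_{s-\eta}/{\mathfrak a}_{2s-2\eta}.
$$
From $\sigma*\beta(\tau)=\beta(\sigma\tau)-\beta(\sigma)$ we get
$\sigma*\gamma=\gamma+\beta(\sigma)$. Lift $\gamma$ to $g\in N_{s-\eta}$. The new
cocycle $g\,b(\sigma)(\sigma*g)^{-1}$ takes values in $N_{2s-2\eta}$. This step
doubles $s-2\eta$. Starting from $s=\epsilon$, the process converges to a solution
$\hat g\in G(\hat\o)$ of (\ref{normal.thm}.1).

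Finally, $L$ is Galois over the henselian discretely valued field $F:=L^\Gamma$. The
solutions of (\ref{normal.thm}.1) in $G(L)$ are the $F$-points of the form of $G_F$
given by the descent datum $g\mapsto\rho(\sigma)\sigma(g)c(\sigma)^{-1}$. The element
$\hat g$ is a point of this form over the completion $\hat F$. By Hensel's lemma, the
$F$-points of a smooth $F$-scheme are dense in its $\hat F$-points
\cite[Sec.~3.6]{blr}. So there is a solution in $G(\o_L)$.\qed

\begin{exmp}
(1) Let $\chr k=0$, let $G$ be connected and let $t$ be a local equation of $D$. Then
$\rho$ factors through the action of $\Pi_w$ on some $t^{1/m}$, and its image lies in
a torus. Hence $e=\chi(t^{1/m})e_0$ for a cocharacter $\chi$ of $G_\kappa$ and a point
$e_0\in E(F_0)$. The rational cocharacter $\chi/m$ is the usual parabolic weight.

(2) Let $\chr k=p$, $X=\spec k[t]$, $G=SL_2$ and $E=G_K$. Set $\theta_w=G(\o_w)e$ for
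all $w$, where
$e=\left(\begin{smallmatrix}1&\alpha\\0&1\end{smallmatrix}\right)$.
If $\alpha^p-\alpha=t^{-1}$, we get a Seifert bundle whose stabilizer over $t=0$ has a
unipotent group $\z/p$ as its group of points.

If $\alpha=t^{-1/p}$, we get a Seifert bundle for which $\rho$ is trivial. For $w$ over
$t=0$, every matrix in $\theta_w$ has an entry of valuation $-1/p$, so $\theta_w$
contains no point of $E(F_0)$. Thus inseparable points are needed in
(\ref{normal.thm}).
\end{exmp}

\section{Unipotent groups}

For reductive groups only proper weights occur. Unipotent groups over curves are at
the other extreme. For $G_a$ over $\mathbb C$ the next result goes back to \cite{fie}.

\begin{prop}\label{unip.prop}
Let $G$ be connected and unipotent. Then every nonempty finite subset of $G(\bar K)$ is
convex at every $w$. In particular, if $X$ is a curve, then $Y(E,\theta)$ is a Seifert
$G$-bundle for every pair $(E,\theta)$.
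\end{prop}

Proof. Given finitely many distinct cosets $G(\o_w)\mu$, it is enough to find for each
of them a function with values in $1+\m_w$ on that coset and in $\m_w$ on the others.
Indeed, the sum of these functions differs from $1$ by a function with values in $\m_w$
on all the cosets, and this difference can be absorbed into one of them. By right
translation we may assume that the chosen coset is $G(\o_w)$.

Choose coordinates $u_1,\dots,u_r$ identifying $G_{\bar k}$ with $\a^r$, such that
$u_i(gg')-u_i(g)-u_i(g')$ is a polynomial in the earlier coordinates of $g$ and $g'$.
For any other coset $G(\o_w)\mu$, let $i=i(\mu)$ be the first index with
$u_i(\mu)\notin\o_w$. On this coset the earlier coordinates are integral and $u_i$
takes values in $u_i(\mu)+\o_w$. So $f_\mu:=1-u_i/u_i(\mu)$ has valuation at least
$-w(u_i(\mu))>0$ on $G(\o_w)\mu$, and it takes values in $1+\m_w$ on $G(\o_w)$.

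Order these cosets so that $i(\mu)$ is nonincreasing and, for equal $i$,
$w(u_i(\mu))$ is nonincreasing. Then $f_\mu$ takes values in $\o_w$ on all earlier
cosets, and it is bounded on the later ones. The product $\prod f_\mu^{N_\mu}$ has the
required values if the exponents increase fast enough.

On a curve every point of $X^+$ is either generic or of the form $w$, so the last claim
follows from (\ref{main.thm}.2).\qed

\medskip

For instance, let $\chr k\neq2$, $X=\spec k[t]$, $G=G_a$ and $E=G_K$. The weights
$\theta_w=\{\pm t^{-1/2}\}+\o_w$ give a Seifert bundle with trivial stabilizers on
geometric points, on which the action is not proper.

One might hope that in general it is enough to have $\theta_\xi\neq\emptyset$ for all
$\xi$, together with convexity along divisors. This is false already for $G_a$ over the
plane.

\begin{exmp}
Let $\chr k\ne2$, $X=\spec k[u,t]$, $G=G_a$ and $E=G_K$. Set $e=u/\sqrt t$ and
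$\theta_w=\{\pm e\}+\o_w$. This is a system of weights, $e\in\theta_\xi$ for every
$\xi$, and convexity holds at every $w$ by (\ref{unip.prop}). We claim that
$Y(E,\theta)$ is not a Seifert bundle.

Let $\xi$ lie over the origin. Then $\Lambda(e,\xi)=\{0,\lambda\}$ with $\lambda=-2e$.
Suppose that this set is convex at $\xi$. By (\ref{notation}.1) and (\ref{notation}.3),
the coefficients of the polynomial $h_\lambda$ lie in $\o_\xi$, and so do the values
$h_0(\lambda)$ and $h_\lambda(\lambda)$.

Choose $w_0\succ\xi$ over $(t=0)$. There the two cosets are distinct. So
$h_0(\lambda)$ and the coefficients of $h_\lambda$ lie in
$\m_{w_0}\cap\o_\xi\subset\m_\xi$. In particular $h_\lambda(-2)\in\m_\xi$.

Next choose $w_1\succ\xi$ with $u-\sqrt t\in\m_{w_1}$. Then $\lambda\equiv-2$ modulo
$\m_{w_1}$, so $h_\lambda(\lambda)-h_\lambda(-2)\in\m_{w_1}\cap\o_\xi\subset\m_\xi$.
Hence $1=h_0(\lambda)+h_\lambda(\lambda)\in\m_\xi$, a contradiction. The claim now
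follows from (\ref{main.thm}.2).
\end{exmp}

\begin{thebibliography}{MFK94}

\bibitem[Alp14]{alp} J.~Alper, \emph{Adequate moduli spaces and geometrically reductive
group schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem[AH06]{al-ha} K.~Altmann and J.~Hausen, \emph{Polyhedral divisors and algebraic
torus actions}, Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[BBN03]{bbn} V.~Balaji, I.~Biswas and D.~S. Nagaraj, \emph{Ramified $G$-bundles as
parabolic bundles}, J. Ramanujan Math. Soc. \textbf{18} (2003), 123--138.

\bibitem[BS15]{ba-se} V.~Balaji and C.~S. Seshadri, \emph{Moduli of parahoric
$\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. \textbf{24} (2015),
1--49.

\bibitem[BLR90]{blr} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron models},
Springer, 1990.

\bibitem[BC16]{br-ca} H.~Brenner and A.~Caminata, \emph{The symmetric signature},
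arXiv:1602.07184.

\bibitem[Dem88]{dem} M.~Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la
th\'eorie des singularit\'es II, Hermann, 1988, 35--68.

\bibitem[Fie94]{fie} K.-H. Fieseler, \emph{On complex affine surfaces with
$\mathbb C^+$-action}, Comment. Math. Helv. \textbf{69} (1994), 5--27.

\bibitem[Kol04]{kol} J.~Koll\'ar, \emph{Seifert $G_m$-bundles}, arXiv:math/0404386.

\bibitem[KM16]{ku-ma} M.~Kumar and S.~Majumder, \emph{Parabolic bundles in positive
characteristic}, arXiv:1607.07823.

\bibitem[KP15]{ku-pa} M.~Kumar and A.~J. Parameswaran, \emph{Formal orbifolds and orbifold
bundles in positive characteristic}, arXiv:1512.03235.

\bibitem[LV83]{lu-vu} D.~Luna and Th.~Vust, \emph{Plongements d'espaces homog\`enes},
Comment. Math. Helv. \textbf{58} (1983), 186--245.

\bibitem[Mar25]{mar} G.~Mart\'inez-N\'u\~nez, \emph{Polyhedral divisors and algebraic torus
actions over arbitrary fields}, arXiv:2506.22734.

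\bibitem[MFK94]{mfk} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant
theory}, third ed., Springer, 1994.

\bibitem[OW75]{or-wa} P.~Orlik and P.~Wagreich, \emph{Seifert $n$-manifolds}, Invent. Math.
\textbf{28} (1975), 137--159.

\bibitem[RTW21]{rtw} B.~R\'emy, A.~Thuillier and A.~Werner, \emph{An intrinsic
characterization of Bruhat--Tits buildings inside analytic groups}, arXiv:2109.05939.

\bibitem[Ses72]{ses72} C.~S. Seshadri, \emph{Quotient spaces modulo reductive algebraic
groups}, Ann. of Math. \textbf{95} (1972), 511--556.

\bibitem[Ses77]{ses77} C.~S. Seshadri, \emph{Geometric reductivity over arbitrary base},
Adv. Math. \textbf{26} (1977), 225--274.

\bibitem[Tat67]{tate} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields
(Driebergen, 1966), Springer, 1967, 158--183.

\end{thebibliography}

\end{document}
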